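\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\Cay{\mathrm{Cay}}
\def\Aut{\mathrm{Aut}}
\def\Sym{\mathrm{Sym}}
\def\GL{\mathrm{GL}}
\def\Ga{\Gamma}

\title{Subgroup perfect codes over non-prime-power alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is a classical open problem whether a Hamming graph $H(n,q)$ with $n\ge2$ can have a perfect code when $q$ is not a prime power. In 1972 Lenstra ruled out codes that are subgroups of a direct product of $n$ groups of order $q$. However, $H(n,q)$ is also a Cayley graph of groups that permute the coordinates, and his theorem does not apply to these. In this paper we study subgroup perfect codes in all Cayley representations of $H(n,q)$. We prove that if $q$ is not a prime power, then such a code can exist for only finitely many $n$. More precisely, $n<q^{c}$, where $c$ depends only on the set of prime divisors of $q$. We also prove that for all $q$ outside a set of density zero there is no such code of any length $n\ge2$. For every non-prime-power $q$ and every $n\ge 2$, we exclude normal subgroups, nilpotent groups, and codes admitting a regular group of automorphisms that fixes each coordinate. The main tool is a theorem on the orbits of Sylow subgroups of transitive groups for two different primes.
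\end{abstract}

\section{Introduction}

Throughout the paper groups and graphs are finite. For a positive integer $m$ and a prime $p$, we write $m_p$ for the largest power of $p$ dividing $m$, $\pi(m)$ for the set of prime divisors of $m$, and $\omega(m)$ for $|\pi(m)|$.

A set $C$ of vertices of a graph is a \emph{perfect $e$-code} if the balls of radius $e$ centred at the elements of $C$ partition the vertex set. When $e=1$ we speak of a \emph{perfect code}. The \emph{Hamming graph} $H(n,q)$ has vertex set $\Sigma^n$, where $\Sigma$ is an alphabet of size $q\ge2$, and two words are adjacent when they differ in exactly one coordinate. A single vertex is a perfect code in $H(1,q)$ for every $q$, so we assume that $n\ge2$.

\medskip
\textbf{Perfect codes in Hamming graphs.}~
When $q$ is a prime power, the parameters of all perfect $e$-codes in $H(n,q)$ were determined in \cite{Ti73,ZL73}. For other $q$, nontrivial perfect $e$-codes with $e\ge3$ do not exist \cite{Best,Hong,Reu}. For $e=2$ there are only finitely many for each $q$, and many alphabets have been excluded; see \cite{Ben}. Much less is known for $e=1$. No example has been found, but for every $q$ the sphere-packing condition and Lloyd's condition are satisfied by infinitely many lengths, for instance by $n=(q^m-1)/(q-1)$ with $m\ge2$. Particular parameters have been excluded, beginning with $(n,q)=(7,6)$; see \cite{GP64,HR11}.

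The principal result on codes with an algebraic structure is due to Lenstra \cite{Lens}, following work of Lindstr\"om \cite{Lind}. It states that if $G_1,\ldots,G_n$ are groups of order $q$ and a subgroup of $G_1\times\cdots\times G_n$ is a nontrivial perfect code, then $q$ is a prime power.

\medskip
\textbf{Subgroup perfect codes.}~
Let $G$ be a group and $S$ an inverse-closed subset of $G\setminus\{1\}$. The \emph{Cayley graph} $\Cay(G,S)$ has vertex set $G$, with $x$ and $y$ adjacent when $yx^{-1}\in S$. Thus $G$ acts on it regularly by right multiplication. A subgroup of $G$ which is a perfect code in $\Cay(G,S)$ is a \emph{subgroup perfect code} in this graph. Such codes were studied by Huang, Xia and Zhou \cite{HXZ18} and by Zhang and Zhou \cite{ZZ21} as the natural generalization of linear perfect codes. The subgroups that are perfect codes in \emph{some} Cayley graph of $G$ are characterized in \cite{CWX20,ZZ21}. The problem is reduced to Sylow $2$-subgroups in \cite{Z23}, and maximal subgroups are studied in \cite{QSXZZ}.

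It is natural to ask whether this generalization produces new parameters in the classical setting. We say that $H(n,q)$ \emph{admits a subgroup perfect code} if there is a subgroup perfect code in some Cayley graph $\Cay(G,S)$ isomorphic to $H(n,q)$. Here $G$ may be any regular subgroup of $\Aut(H(n,q))$. Lenstra's theorem covers the groups that are direct products over the coordinates. Other groups do give further codes: already for $q=2$ there are nonlinear perfect codes which are subgroups of $\mathbb{Z}_2^{a}\times\mathbb{Z}_4^{b}$ \cite{BR99}. To the best of our knowledge, no nonexistence result covering all regular groups was known.

\medskip
\textbf{Main results.}~
We prove the following, with no assumption on the group $G$.
\begin{enumerate}[\rm (1)]
\item If $q$ is not a prime power, then $H(n,q)$ admits a subgroup perfect code for at most finitely many $n$. In fact $n<q^c$, where $c$ depends only on $\pi(q)$ (Theorem \ref{finite}).
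\item The integers $q$ for which some $H(n,q)$ with $n\ge2$ admits a subgroup perfect code form a set of density zero (Corollary \ref{density}). This set contains no odd integer with more than five prime divisors (Theorem \ref{many}).
\end{enumerate}

Section \ref{sec:lem} collects a few lemmas. In Section \ref{sec:gen} we show that a subgroup perfect code forces a Sylow $p$-subgroup of $G$ to have a very long orbit on the cosets of the code, for every prime $p$ dividing $q$ (Theorem \ref{long}). There we also give two extensions of Lenstra's theorem that hold for all $n$ and $q$ (Theorems \ref{orbits} and \ref{base}). In Section \ref{sec:syl} we prove that, in a transitive group whose order involves only a given set of primes, Sylow subgroups for two different primes cannot both have very long orbits (Theorem \ref{two}). This may be of independent interest; other questions on the orbit lengths of Sylow subgroups are studied in \cite{BBDGPR}. Results (1) and (2) are proved in Section \ref{sec:alph}. In general they depend on the classification of finite simple groups.

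We do not settle the classical problem for codes without a group structure. For subgroup perfect codes, finitely many lengths remain undecided for each $q$ in a set of density zero, which includes $q=6$; see Remark \ref{limit}.

\section{Lemmas}
\label{sec:lem}

For the rest of the paper we set
$$
M=1+n(q-1),
$$
the size of a ball of radius $1$ in $H(n,q)$. The first three lemmas are well known.

\begin{lem}
\label{basic}
Let $C$ be a perfect code in $H(n,q)$, where $n\ge2$. Then distinct elements of $C$ are at distance at least $3$, $|C|=q^n/M$, and $M\ge q^2$. In particular, $\pi(M)\subseteq\pi(q)$.
\end{lem}

\begin{proof}
The first two statements follow from the definition. Deleting two coordinates is injective on $C$, so $|C|\le q^{n-2}$ and hence $M\ge q^2$.
\end{proof}

A nonempty subset $D$ of a product $\Delta_1\times\cdots\times\Delta_n$ has \emph{strength} $t$ if, for every set $J$ of $t$ coordinates, all elements of $\prod_{i\in J}\Delta_i$ have the same number of preimages in $D$ under projection.

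\begin{lem}
\label{strength}
(\cite{Del,Lens}) Let $C$ be a perfect code in $H(n,q)$. Then $w=M/q$ is an integer and $C$ has strength $w-1$.
\end{lem}

\begin{proof}
Let $A$ be the adjacency operator of $H(n,q)$. For $0\le j\le n$, let $V_j$ be spanned by the products $\prod_{i\in J}f_i(x_i)$, where $|J|=j$ and each $f_i\colon\Sigma\to\mathbb{R}$ has sum zero. The space of real functions on $\Sigma^n$ is the orthogonal sum of the $V_j$, and $A+I$ acts on $V_j$ as the scalar $M-qj$. The nonzero function $1_C-1/M$ is annihilated by $A+I$. Hence $w$ is an integer and this function lies in $V_w$. It is therefore orthogonal to every function depending on only $w-1$ coordinates, which is the assertion.
\end{proof}

\begin{lem}
\label{BF}
(\cite{Bier,Fri}) If $|\Delta_1|=\cdots=|\Delta_n|=a\ge2$ and $D\subseteq\Delta_1\times\cdots\times\Delta_n$ has strength $w-1$, then
$$
\frac{|D|}{a^n}\ge1-\frac{n(a-1)}{aw}.
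$$
\end{lem}

We will use the following standard fact several times. If a group $X$ is transitive on a set $\Omega$ and $P$ is a Sylow $p$-subgroup of $X$, then
\begin{equation}
\label{eq:syl}
\text{every orbit of $P$ on $\Omega$ has length divisible by $|\Omega|_p$.}
\end{equation}
This holds because $|P_\alpha|\le|X_\alpha|_p$ for every $\alpha\in\Omega$.

Recall from \cite[Theorem 9.2.1]{BCN89} that $\Aut(H(n,q))=\Sym(\Sigma)\wr S_n$, in product action. For a prime $p$ dividing $q$, a \emph{$p$-box} is a set $\Delta_1\times\cdots\times\Delta_n\subseteq\Sigma^n$ with $|\Delta_i|=q_p$ for all $i$. A $p$-box induces a copy of $H(n,q_p)$, and automorphisms map $p$-boxes to $p$-boxes.

\begin{lem}
\label{box}
Let $p\in\pi(q)$. Every $p$-subgroup of $\Aut(H(n,q))$ leaves some $p$-box invariant.
\end{lem}

\begin{proof}
Let $P_0$ and $P_1$ be Sylow $p$-subgroups of $\Sym(\Sigma)$ and $S_n$, respectively. By \eqref{eq:syl}, the orbit lengths of $P_0$ are powers of $p$ divisible by $q_p$. Their sum $q$ is not divisible by $pq_p$, so some orbit $\Delta$ has length $q_p$. The Sylow $p$-subgroup $P_0\wr P_1$ of $\Aut(H(n,q))$ leaves $\Delta^n$ invariant, and every $p$-subgroup is conjugate to a subgroup of it.
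\end{proof}

\section{Some general results for Hamming graphs}
\label{sec:gen}

Let $X$ be a transitive permutation group on $\Omega$ and $p$ a prime. Denote by $o_p(X)$ the largest length of an orbit of a $p$-subgroup of $X$ on $\Omega$, and set
$$
\delta_p(X)=|\Omega|/o_p(X).
$$
Thus $\delta_p(X)\ge1$, and equality is possible only when $|\Omega|$ is a power of $p$. The next result is the link between perfect codes and Sylow subgroups. Note that its upper bound does not depend on $n$.

\begin{theorem}
\label{long}
Let $n\ge2$, and let $C$ be a subgroup perfect code in $\Cay(G,S)\cong H(n,q)$. Let $X$ be the permutation group induced by $G$ on the right cosets of $C$. Then $X$ is transitive of degree $M$, $\pi(|X|)\subseteq\pi(q)$, and for every $p\in\pi(q)$ we have
$$
o_p(X)\ge1+n(q_p-1)\qquad\text{and}\qquad\delta_p(X)<\frac{q}{q_p-1}.
$$
\end{theorem}

\begin{proof}
The statements about the degree and the order follow from $|G|=q^n$ and Lemma \ref{basic}. Since right multiplications are automorphisms, every right coset of $C$ is a perfect code.

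Let $P$ be a Sylow $p$-subgroup of $G$. By Lemma \ref{box}, it leaves a $p$-box $B$ invariant. Since $P$ acts semiregularly and $|P|=q_p^n=|B|$, we have $B=bP$ for any $b\in B$. There are $1+n(q_p-1)$ vertices of $B$ at distance at most $1$ from $b$. Any two of them are at distance at most $2$, so they lie in distinct right cosets of $C$. Each of these cosets has the form $Cbx$ with $x\in P$. Hence the $P$-orbit of $Cb$ has length at least $1+n(q_p-1)$. The bound on $\delta_p(X)$ follows since $M<nq$.
\end{proof}

The orbits of a subgroup perfect code $C$ on the vertex set are its \emph{left} cosets, and these need not be perfect codes. When they are, the problem has a complete answer.

\begin{theorem}
\label{orbits}
Let $n\ge2$, and let $K$ be a subgroup of $\Aut(H(n,q))$ all of whose orbits are perfect codes. Then $q$ is a prime power.
\end{theorem}

\begin{proof}
Let $p\in\pi(q)$, let $Q$ be a Sylow $p$-subgroup of $K$, and let $D$ be an orbit of $Q$ inside a $Q$-invariant $p$-box $B$. Every orbit of $K$ has length $q^n/M$, so $|D|\ge q_p^n/M_p$ by \eqref{eq:syl}. Since $D$ lies in a perfect code, the balls of radius $1$ in $B$ centred at its elements are disjoint. Therefore $M_p\ge1+n(q_p-1)$, and so
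\begin{equation}
\label{eq:prod}
1+n(q-1)=M\ge\prod_{p\in\pi(q)}\bigl(1+n(q_p-1)\bigr).
\end{equation}
For integers $a,b\ge2$ we have
$$
\bigl(1+n(a-1)\bigr)\bigl(1+n(b-1)\bigr)=1+n(ab-1)+n(n-1)(a-1)(b-1),
$$
and the last term is positive. Hence \eqref{eq:prod} forces $\omega(q)=1$.
\end{proof}

\begin{coro}
\label{normal}
Let $n\ge2$, and let $C$ be a subgroup perfect code in $\Cay(G,S)\cong H(n,q)$. Then $q$ is a prime power provided that one of the following holds:
\begin{enumerate}[\rm (a)]
\item $C$ is normal in $G$;
\item $S$ is closed under conjugation in $G$;
\item $G$ is nilpotent.
\end{enumerate}
\end{coro}

\begin{proof}
In case (a) the left cosets of $C$ are right cosets. In case (b) left multiplications are automorphisms. So in both cases every left coset of $C$ is a perfect code, and Theorem \ref{orbits} applies. In case (c) the Sylow $p$-subgroup of $G$ is normal, so its orbits on the $M$ right cosets of $C$ all have the same length, which is $M_p$ by \eqref{eq:syl}. Theorem \ref{long} then gives \eqref{eq:prod}, and we conclude as before.
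\end{proof}

Part (b) applies to the direct products considered by Lenstra. The next theorem extends his conclusion in another direction, and it does not require a group structure on the whole vertex set.

\begin{theorem}
\label{base}
Let $n\ge2$, and let $C$ be a perfect code in $H(n,q)$. If some subgroup $K$ of $\Sym(\Sigma)^n$ acts regularly on $C$, then $q$ is a prime power.
\end{theorem}

\begin{proof}
Suppose otherwise. Let $p\in\pi(q)$, and set $m=q/q_p\ge2$ and $w=M/q$. Let $Q$ be a Sylow $p$-subgroup of $K$, so that $|Q|=q_p^n/M_p$. Let $D$ be an orbit of $Q$ inside a $Q$-invariant $p$-box $\Delta_1\times\cdots\times\Delta_n$.

Let $J$ be a set of $w-1$ coordinates. As $K$ fixes each coordinate, it acts on $\Sigma^J$. This action is transitive because $C$ projects onto $\Sigma^J$ by Lemma \ref{strength}. By \eqref{eq:syl}, the $Q$-invariant set $\prod_{i\in J}\Delta_i$ of size $q_p^{|J|}$ is a single $Q$-orbit. The projection from $D$ to this set commutes with $Q$, so all its fibres have the same size. Thus $D$ has strength $w-1$.

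Since $|D|\le|Q|$ and $qw>n(q-1)$, Lemma \ref{BF} gives
$$
\frac1{M_p}\ge1-\frac{n(q_p-1)}{q_pw}>1-\frac{m(q_p-1)}{q-1}=\frac{m-1}{q-1}.
$$
Now $q-1=q_p(m-1)+q_p-1<2q_p(m-1)$. Hence $M_p<2q_p$, and so $M_p\le q_p$. As this holds for every $p\in\pi(q)$, we get $M\le q$, contrary to Lemma \ref{basic}.
\end{proof}

\section{Orbits of Sylow subgroups}
\label{sec:syl}

This section is concerned only with permutation groups. We begin with a reduction to the primitive case.

\begin{lem}
\label{chain}
Let $X$ be a transitive permutation group of degree $m\ge2$. Then there are primitive permutation groups $X_1,\ldots,X_h$, of degrees $m_1,\ldots,m_h\ge2$, such that each $X_j$ is a quotient of a subgroup of $X$, $m=m_1\cdots m_h$, and for every prime $p$,
$$
o_p(X)\le\prod_{j=1}^h o_p(X_j),\qquad\text{that is,}\qquad\delta_p(X)\ge\prod_{j=1}^h\delta_p(X_j).
$$
\end{lem}

\begin{proof}
We use induction on $m$ and may assume that $X$ preserves a nontrivial system of blocks. Let $Y$ be the group induced on the set of blocks, and $Z$ the group induced on a block by its setwise stabilizer. Up to permutation isomorphism, $Z$ does not depend on the block.

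An orbit $O$ of a $p$-subgroup $P$ meets at most $o_p(Y)$ blocks. If $O$ meets a block, then the intersection is an orbit of the stabilizer of that block in $P$, and so has size at most $o_p(Z)$. Hence $o_p(X)\le o_p(Y)o_p(Z)$, and we apply the induction hypothesis to $Y$ and $Z$.
\end{proof}

We call $X_1,\ldots,X_h$ \emph{primitive components} of $X$. The next lemma is the basic estimate.

\begin{lem}
\label{product}
Let $s$ be a prime and $d\ge2$ an integer which is not a power of $s$. Then there is a positive integer $t=t(s,d)$ with the following property. If $|\Delta|=d$ and $k\ge1$, then every orbit on $\Delta^k$ of an $s$-subgroup of $\Sym(\Delta)\wr S_k$ has length at most $d^k\,2^{-\lfloor k/t\rfloor}$.
\end{lem}

\begin{proof}
It suffices to consider a Sylow $s$-subgroup $P_0\wr P_1$, where $P_0\le\Sym(\Delta)$ and $P_1\le S_k$. Since $d$ is not a power of $s$, the group $P_0$ leaves a nonempty proper subset $\Lambda$ of $\Delta$ invariant. The largest point probability of the binomial distribution with parameters $t$ and $|\Lambda|/d$ tends to $0$ as $t\to\infty$. Choose a power $t$ of $s$ for which it is at most $1/4$.

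Set $u=\lfloor k/t\rfloor$. The subgroup $(S_t\wr S_u)\times S_{k-ut}$ has index prime to $s$ in $S_k$. Hence $P_1$ permutes some family of $u$ disjoint $t$-subsets $I_1,\ldots,I_u$ of $\{1,\ldots,k\}$. The group that it induces on this family has order at most
$$
(u!)_s\le s^{u/(s-1)}\le2^u.
$$

Define the \emph{profile} of $x\in\Delta^k$ to be $(c_1,\ldots,c_u)$, where $c_j$ is the number of $i\in I_j$ with $x_i\in\Lambda$. The base group $P_0^k$ preserves profiles, and $P_1$ permutes their entries. So at most $2^u$ profiles occur in any one orbit. For a uniformly random $x$ the entries of the profile are independent binomial variables, so each profile is shared by at most $d^k4^{-u}$ points. The result follows.
\end{proof}

The structure of the Sylow subgroups of general linear groups is well known \cite{CF64,Weir}. We need the following part of it.

\begin{lem}
\label{linear}
Let $s$ and $\ell$ be distinct primes. Let $f$ be the multiplicative order of $\ell$ modulo $s$ if $s$ is odd, and let $f=2$ if $s=2$. Write $d=kf+f_0$ with $0\le f_0<f$. Then every $s$-subgroup of $\mathrm{AGL}_d(\ell)$ is conjugate to a subgroup of
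$$
(\GL_f(\ell)\wr S_k)\times\GL_{f_0}(\ell).
$$
If $s$ is odd, then $|\mathrm{AGL}_d(\ell)|_s=\bigl((\ell^f-1)_s\bigr)^k\,(k!)_s$.
\end{lem}

\begin{proof}
We have $(\ell^{fi}-1)_s=(\ell^f-1)_s\,i_s$ for $i\ge1$. If $f$ does not divide $j$, then $(\ell^j-1)_s$ equals $1$ for odd $s$ and $(\ell-1)_2$ for $s=2$. Comparing orders, we obtain the last statement and see that the displayed subgroup has index prime to $s$.
\end{proof}

For a set $\pi$ of primes, a \emph{$\pi$-group} is a group whose order has all its prime divisors in $\pi$. If $\pi$ is finite, then there are only finitely many nonabelian simple $\pi$-groups. This is a well-known consequence of the classification of finite simple groups. Indeed, $\pi$ bounds the degree of an alternating group and the characteristic of a group of Lie type, and by Zsigmondy's theorem it also bounds the rank and the degree of the field.

\begin{theorem}
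\label{two}
Let $\pi$ be a finite set of primes, and let $p$ and $r$ be distinct primes in $\pi$. Then there exists $\varepsilon>0$, depending only on $\pi$, such that every transitive permutation $\pi$-group $X$ of degree $m$ satisfies
$$
\delta_p(X)\,\delta_r(X)\ge m^{\varepsilon}.
$$
\end{theorem}

\begin{proof}
By Lemma \ref{chain} we may assume that $X$ is primitive on a set $\Omega$ of size $m\ge2$. Since $m$ is not a power of both $p$ and $r$, we have $\delta_p(X)\delta_r(X)>1$. For bounded $m$ this product takes only finitely many values. It therefore suffices to show that, for $m$ sufficiently large in terms of $\pi$, one of $\delta_p(X)$ and $\delta_r(X)$ is at least a fixed positive power of $m$. Let $N$ be the socle of $X$.

\smallskip
\textbf{Case 1.}~$N$ is abelian.

Here $m=\ell^d$ and $X\le\mathrm{AGL}_d(\ell)$ for some $\ell\in\pi$. Choose $s\in\{p,r\}$ with $s\ne\ell$, and let $f$, $k$ and $f_0$ be as in Lemma \ref{linear}. The group $\GL_f(\ell)\wr S_k$ acts on $(\mathbb{F}_\ell^f)^k$ in product action. So Lemmas \ref{product} and \ref{linear}, with $t=t(s,\ell^f)$, give
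$$
o_s(X)\le\ell^{f_0}\,\ell^{fk}\,2^{-\lfloor k/t\rfloor},\qquad\text{that is,}\qquad\delta_s(X)\ge2^{\lfloor d/(ft)\rfloor}.
$$
There are only finitely many pairs $(\ell,s)$, so this bound is of the required form.

\smallskip
\textbf{Case 2.}~$N=T^k$ for a nonabelian simple group $T$.

There are only finitely many possibilities for $T$, so we may regard $T$ as fixed. Let $\alpha\in\Omega$. By the O'Nan--Scott theorem \cite{LPS88}, we can write $k=ab$ and $\Omega=\Delta^b$ in such a way that
\begin{equation}
\label{eq:ONS}
X\le\Sym(\Delta)\wr S_b,\qquad 2\le|\Delta|\le|T|^a,\qquad|N_\alpha|\le|T|^b,
\end{equation}
where the wreath product acts in product action. To see this, consider the types in turn.
\begin{itemize}
\item If $X$ is almost simple, or is a product action built from an almost simple group, take $a=1$.
\item If $N$ is regular, take $a=1$ and $\Delta=T$. Here $X$ lies in the holomorph of $T^k$, which is contained in $\Sym(T)\wr S_k$.
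\item Otherwise $X$ is of diagonal type, or is a product action built from a group of diagonal type. Then $|\Delta|=|T|^{a-1}$ with $a\ge2$, and $N_\alpha\cong T^b$.
\end{itemize}

We first obtain a bound which is useful when $a$ is large. Let $\widehat X=X_\alpha\ltimes N$ act on the set $N$, with $X_\alpha$ acting by conjugation and $N$ by right multiplication. Since $\Aut(N)=\Aut(T)\wr S_k$, it induces a subgroup of $\Sym(T)\wr S_k$ in product action. Multiplication in $X$ defines a surjective homomorphism $\widehat X\to X$. The surjection $N\to\Omega$, $y\mapsto\alpha^y$, is equivariant with respect to this homomorphism.

A Sylow $p$-subgroup of $\widehat X$ maps onto a Sylow $p$-subgroup of $X$. So every orbit of the latter on $\Omega$ is the image of an orbit of the former on $N$. As $|T|$ is not a power of $p$, Lemma \ref{product} with $t=t(p,|T|)$ gives $o_p(X)\le|T|^k2^{-\lfloor k/t\rfloor}$. Since $m=|T|^k/|N_\alpha|$, it follows from \eqref{eq:ONS} that
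$$
\delta_p(X)\ge\frac{2^{\lfloor k/t\rfloor}}{|T|^b}\ge\left(\frac{2^{\lfloor a/t\rfloor}}{|T|}\right)^{b}.
$$
There is a constant $a_0$, depending only on $T$ and $p$, such that the right-hand side is at least $2^{k/(2t)}$ whenever $a\ge a_0$. Since $m\le|T|^k$, this settles the case $a\ge a_0$.

Finally, suppose that $a<a_0$. Then $|\Delta|$ is bounded. Choose $s\in\{p,r\}$ such that $|\Delta|$ is not a power of $s$. By \eqref{eq:ONS} and Lemma \ref{product}, we have $\delta_s(X)\ge2^{\lfloor b/t'\rfloor}$, where $t'=t(s,|\Delta|)$ is bounded. As $m=|\Delta|^b$, this bound is again of the required form.
\end{proof}

\section{Alphabets whose size is not a prime power}
\label{sec:alph}

We can now prove the main results. The first applies to every alphabet whose size is not a prime power.

\begin{theorem}
\label{finite}
Let $\pi$ be a finite set of at least two primes. Then there is a constant $c=c(\pi)$ such that, if $\pi(q)=\pi$ and $H(n,q)$ admits a subgroup perfect code, then $n<q^c$.

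In particular, if $q$ is not a prime power, then $H(n,q)$ admits a subgroup perfect code for at most finitely many $n$.
\end{theorem}

\begin{proof}
We may assume that $n\ge2$. Let $X$ be as in Theorem \ref{long}, so that $X$ is a transitive $\pi$-group of degree $M$. Let $p$ and $r$ be distinct primes in $\pi$. By Theorems \ref{long} and \ref{two},
$$
M^{\varepsilon}\le\delta_p(X)\,\delta_r(X)<q^2.
$$
Hence $n<M<q^{2/\varepsilon}$.
\end{proof}

When $q$ has many prime divisors, we can use all of them at once and exclude every length. We need two results on the orders of primitive groups of degree $m$.
\begin{itemize}
\item (Babai, Cameron and P\'alfy \cite{BCP82}) For every $d$ there is a constant $c$ with the following property. If no composition factor of the group is an alternating group of degree greater than $d$ or a classical group of dimension greater than $d$, then its order is at most $m^c$.
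\item (P\'alfy \cite{Pal82} and Wolf \cite{Wolf82}) If the group is solvable, then its order is at most $m^{13/4}$.
\end{itemize}

\begin{theorem}
\label{many}
Let $n\ge2$, and suppose that there is a subgroup perfect code in $\Cay(G,S)\cong H(n,q)$.
\begin{enumerate}[\rm (a)]
\item If $k$ is a prime not dividing $q$, then $\omega(q)\le b(k)$, where $b(k)$ depends only on $k$.
\item If $G$ is solvable, and in particular if $q$ is odd, then $\omega(q)\le5$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be as in Theorem \ref{long}, with primitive components $X_1,\ldots,X_h$ of degrees $m_1,\ldots,m_h$. Write $\omega=\omega(q)$. We claim that if $c\ge2$ and $|X_j|\le m_j^c$ for all $j$, then
\begin{equation}
\label{eq:omega}
\omega<2c-\tfrac12.
\end{equation}
To prove this we may assume that $\omega>c$, and so $\omega\ge3$. Since $o_p(X_j)\le|X_j|_p$, Lemma \ref{chain} gives
$$
\prod_{p\in\pi(q)}o_p(X)\le\prod_{j=1}^h|X_j|\le M^c.
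$$
Combining this with Lemma \ref{basic} and Theorem \ref{long}, we obtain
$$
q^{2(\omega-c)}\le M^{\omega-c}\le\prod_{p\in\pi(q)}\delta_p(X)<\frac{q^{\omega}}{\prod_{p\in\pi(q)}(q_p-1)}.
$$
The ratio $(q_p-1)/\sqrt{q_p}$ is $1/\sqrt2$ if $q_p=2$ and exceeds $1$ otherwise. It exceeds $\sqrt2$ if $q_p\ge5$, which happens for some $p$ since $\omega\ge3$. Hence $\prod_p(q_p-1)>\sqrt q$. It follows that $2(\omega-c)<\omega-\frac12$, which is \eqref{eq:omega}.

(a) The order of each $X_j$ divides $q^n$ and so is prime to $k$. On the other hand, $k$ divides the order of every simple alternating group of degree at least $k$. It also divides the order of every simple classical group of sufficiently large dimension, since the Weyl group is a section of such a group and contains $S_k$. So the theorem of Babai, Cameron and P\'alfy provides a constant $c\ge2$, depending only on $k$, to which \eqref{eq:omega} applies.

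(b) If $G$ is solvable, then we may take $c=13/4$, and \eqref{eq:omega} gives $\omega<6$. If $q$ is odd, then $G$ is solvable by the Feit--Thompson theorem.
\end{proof}

\begin{coro}
\label{density}
Let $E$ be the set of integers $q\ge2$ such that $H(n,q)$ admits a subgroup perfect code for some $n\ge2$. Then $E$ has natural density zero.
\end{coro}

\begin{proof}
Let $k$ be a prime. By Theorem \ref{many}, every $q\in E$ either is divisible by $k$ or satisfies $\omega(q)\le b(k)$. The integers with a bounded number of distinct prime divisors have density zero. So the upper density of $E$ is at most $1/k$, and $k$ was arbitrary.
\end{proof}

The method also excludes all lengths for many alphabets with just two prime divisors.

\begin{theorem}
\label{pairs}
Let $p$ and $r$ be distinct odd primes. Suppose that, for both orderings $(s,\ell)$ of $p$ and $r$, the multiplicative order $f$ of $\ell$ modulo $s$ satisfies
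$$
(\ell^f-1)_s\;s^{1/(s-1)}\le\ell^{f/3}.
$$
If $\pi(q)=\{p,r\}$ and $n\ge2$, then $H(n,q)$ admits no subgroup perfect code.
\end{theorem}

\begin{proof}
Suppose otherwise, and let $X$ be as in Theorem \ref{long}. By Burnside's theorem $X$ is solvable, so each primitive component $X_j$ is a subgroup of some $\mathrm{AGL}_d(\ell)$ with $\ell\in\{p,r\}$. Let $s$ be the other prime. By Lemma \ref{linear}, the inequality $(k!)_s\le s^{k/(s-1)}$ and the hypothesis, we have $o_s(X_j)\le\ell^{d/3}$. Thus $\delta_s(X_j)\ge(\ell^d)^{2/3}$. Now Lemmas \ref{basic} and \ref{chain} and Theorem \ref{long} give
$$
q^{4/3}\le M^{2/3}\le\delta_p(X)\,\delta_r(X)<\frac{q^2}{(q_p-1)(q_r-1)}\le\frac32\cdot\frac54\,q<2q.
$$
Hence $q<8$, whereas $q\ge15$.
\end{proof}

For example, the hypothesis holds for $\{p,r\}=\{7,11\}$. For $(s,\ell)=(7,11)$ we have $f=3$ and $(11^3-1)_7=7$, and for $(s,\ell)=(11,7)$ we have $f=10$ and $(7^{10}-1)_{11}=11$. So there is no subgroup perfect code of length at least $2$ over any alphabet of size $7^a11^b$ with $a,b\ge1$.

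\begin{rem}
Subgroup perfect codes in vertex-transitive graphs were introduced in \cite{WZ23}. The results of this section extend to that setting when the group is solvable. More precisely, their conclusions hold whenever $H(n,q)$ has a partition into perfect codes which is invariant under a solvable vertex-transitive group of automorphisms. Indeed, a Hall $\pi(q)$-subgroup $G$ of such a group is still vertex-transitive. By \eqref{eq:syl}, a Sylow $p$-subgroup of $G$ is transitive on each $p$-box that it leaves invariant. So Theorem \ref{long} holds for the group induced by $G$ on the partition.
\end{rem}

\begin{rem}
\label{limit}
Theorem \ref{long} alone cannot exclude all lengths for all alphabets. The group $A_4^k$ acts transitively on $m=4^k$ points with $\delta_2=1$ and $\delta_3=(4/3)^k$. So for $\pi=\{2,3\}$ the exponent in Theorem \ref{two} is at most $\log_4(4/3)<0.21$, while the argument of Theorem \ref{pairs} needs an exponent greater than $1/2$. We expect that the set $E$ in Corollary \ref{density} consists precisely of the prime powers, but we have not proved this. By Corollary \ref{normal} and Theorems \ref{base} and \ref{finite}, a counterexample would be a non-normal subgroup of a non-nilpotent group, it would permute the coordinates nontrivially, and its length would be less than $q^{c(\pi(q))}$.
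\end{rem}

\end{document}
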